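# Partitions into an independent set and small trees: the exact density threshold for every girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge3$ and every girth, we determine the largest maximum average degree that guarantees a partition into an independent set and a graph with components of order at most $k$. For $k\ge 3$ this was previously known only without a girth restriction. We also construct a planar graph of girth 10 with no such partition for $k=2$, which answers a question of Montassier and Ochem, and a planar graph of girth 7 with no such partition for $k=4$.

## 1. Introduction

Graphs are finite and simple. An *$(\mathcal I,\mathcal O_k)$-partition* of $G$ is a partition $V(G)=I\cup F$ in which $I$ is independent and every component of $G[F]$ has at most $k$ vertices. It is an *$(\mathcal I,\mathcal F_k)$-partition* if $G[F]$ is also a forest. For $k\ge2$ and odd $g\ge3$, put

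$$f_g(k)=3-\frac{g}{gk-s},\qquad s=\begin{cases}1&k\text{ even},\\2&k\text{ odd}.\end{cases}$$

### Previous results

Choi, Dross and Ochem [3] proved that $\operatorname{mad}(G)<5/2$ gives an $(\mathcal I,\mathcal O_3)$-partition, and that $\operatorname{mad}(G)<8k/(3k+1)$ gives an $(\mathcal I,\mathcal O_k)$-partition.

Cranston and Yancey [4] improved both results: $\operatorname{mad}(G)\le f_3(k)$ gives an $(\mathcal I,\mathcal F_k)$-partition. The case $k=2$ is due to Borodin and Kostochka [2]. This bound is sharp for both kinds of partition, but the extremal graphs contain many triangles. The general partition theorems of [7, 10] give the weaker bound $3-2/(k+1)$.

For triangle-free graphs and $k=2$, Kim, Kostochka and Zhu [8] raised the bound to $f_5(2)=22/9$. For $k\ge3$, I know of no earlier improvement of $f_3(k)$ under any girth assumption.

Let $\kappa(\gamma)$ be the least $k$ such that every planar graph of girth at least $\gamma$ has an $(\mathcal I,\mathcal O_k)$-partition. The known upper bounds are $\kappa(11)\le2$ [8] and $\kappa(9)\le3$, $\kappa(8)\le4$, $\kappa(7)\le6$ [4]. The known lower bounds are $\kappa(9)\ge3$ [6], $\kappa(7)\ge4$ [3, 9] and $\kappa(6)=\infty$ [1]. Montassier and Ochem [9, Question 1] asked whether planar graphs of girth 10 are $(1,0)$-colourable, that is, whether $\kappa(10)=2$.

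### New results

**Theorem 1.** Let $k\ge3$, and let $g\ge3$ be odd.

(a) If $G$ has no odd cycle of length less than $g$ and $\operatorname{mad}(G)\le f_g(k)$, then $G$ has an $(\mathcal I,\mathcal F_k)$-partition.

(b) For every $\eta>0$, some graph of girth $g$ with $\operatorname{mad}<f_g(k)+\eta$ has no $(\mathcal I,\mathcal O_k)$-partition. This also holds for $k=2$.

So for $k\ge3$, the exact threshold for graphs of girth at least $\gamma$ is $f_g(k)$, where $g$ is the least odd integer with $g\ge\gamma$. The case $g=3$ is the theorem of [4]. For every $g\ge5$ the bound is strictly larger.

| | $g=3$ [4] | $g=5$ | $g=7$ | $g=9$ | $g\to\infty$ |
|---|---|---|---|---|---|
| $k=3$ | 18/7 | 34/13 | 50/19 | 66/25 | 8/3 |
| $k=4$ | 30/11 | 52/19 | 74/27 | 96/35 | 11/4 |
| $k=5$ | 36/13 | 64/23 | 92/33 | 120/43 | 14/5 |

**Theorem 2.** (a) Some planar graph of girth 10 has no $(\mathcal I,\mathcal O_2)$-partition.

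(b) Some planar graph of girth 7 has no $(\mathcal I,\mathcal O_4)$-partition.

Hence $\kappa(10)=3$, the girth 11 in [8] is optimal, and $\kappa(7)\ge5$. By the dichotomy in [3, Theorem 5], the two corresponding decision problems are NP-complete.

Theorem 1 also gives a positive result for planar graphs of girth below 9.

**Corollary 3.** Let $G$ be planar with girth at least 8. Suppose every 8-cycle has at least three edges that lie on no other 8-cycle. Then $V(G)$ can be partitioned into an independent set and a set inducing paths of order at most 3.

*Proof.* Take a connected plane subgraph with $v$ vertices and $e>v$ edges. Give each face a charge equal to its length. Let each face of length at least 9 send $1/12$ across each of its edges. Every face ends with at least $33/4$, so Euler's formula gives $2e/v<66/25=f_9(3)$. Apply Theorem 1(a). ∎

I do not prove Theorem 1(a) for $k=2$ and $g\ge7$. The values $\kappa(8)\in\{3,4\}$ and $\kappa(7)\in\{5,6\}$ also remain undecided.

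The proof of Theorem 1(a) uses the potential method with weighted and precoloured vertices, following [2, 4]. The new ingredient is a symmetric subadditive cost function for the weights, which gives a short gap lemma for all $k$ and $g$ at once. The blocks in Section 3 generalise the triangle blocks of [4]. Section 4 uses saturated vertices to force colours inside a face, an idea also used in [9].

## 2. Proof of Theorem 1(a)

Put $m=\lfloor k/2\rfloor$, $\delta=s/g$ and $\mu=k-\delta$. Then $s=k+1-2m$ and $f_g(k)=3-1/\mu$. We have $0<\delta\le2/3$ and $\mu\ge7/3$, and $\mu>3$ when $k\ge4$. A *$d$-vertex* is a vertex of degree $d$.

### 2.1 A weighted statement

For integers $0\le t\le k+1$, define

$$a(t)=\begin{cases}2t&\text{if }2t\le k,\\ 2t-\delta&\text{if }2t=k+1,\\ 2t-2\delta&\text{if }2t\ge k+2.\end{cases}$$

This function has three properties.

- **(A1)** $0<a(t+1)-a(t)\le2$.
- **(A2)** $a(t)+a(k+1-t)=2\mu+2$. In particular, $a(k)=2\mu$ and $a(k+1)=2\mu+2$.
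- **(A3)** $a(\min\{t+t',k+1\})\le a(t)+a(t')$.

The first two are immediate. For (A3), monotonicity lets us assume $t+t'\le k+1$. The correction $2t-a(t)$ is nondecreasing. It is positive at both $t$ and $t'$ only if $t=t'=(k+1)/2$, and then equality holds.

In a *weighted graph*, each vertex $v$ has a weight $w(v)\in\{1,\dots,k+1\}$ and is either *free* or *fixed*. A *colouring* is a partition $(I,F)$ such that $I$ is independent, all fixed vertices lie in $F$, and every component of $G[F]$ is a tree of total weight at most $k$. Define

$$p(v)=\begin{cases}3\mu-1-a(w(v)-1)&v\text{ free},\\ 2\mu-a(w(v))&v\text{ fixed}.\end{cases}$$

The *potential* of a vertex set $S$ is

$$\rho(S)=\sum_{v\in S}p(v)-2\mu\,|E(G[S])|.$$

**Theorem 4.** A weighted graph with no odd cycle shorter than $g$ has a colouring if $\rho(S)>-2$ for every vertex set $S$.

If all vertices are free and have weight 1, then $\operatorname{mad}(G)\le3-1/\mu$ says exactly that $\rho\ge0$. So Theorem 4 implies Theorem 1(a).

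We use two operations on a vertex. The *cost* of an operation is the resulting decrease in $p$.

- *Fixing* $v$ makes it fixed. By (A1), this costs at most $\mu+1$.
- *Loading $v$ by $t$* replaces $w(v)$ by $\min\{w(v)+t,k+1\}$. By (A3), this costs at most $a(t)$. In any colouring of the loaded graph, either $v\in I$, or weight $t$ has been reserved in the component of $v$.

Let $G=(V,E)$ be a counterexample to Theorem 4 with the fewest vertices. It is connected. The symbol $\rho$ always denotes potential in $G$. Call $R$ *proper* if $\emptyset\ne R\subsetneq V$.

### 2.2 The gap lemma

**The extension procedure.** Let $R$ be proper, and let $\varphi$ be a colouring of $G[R]$. Write each boundary edge as $xy$ with $x\in R$ and $y\notin R$. Form $G'$ from $G-R$ by treating the boundary edges one at a time, in any order:

- if $x\in I$, fix $y$;
- if $x\in F$, load $y$ by $k$.

One boundary edge is *special*. For that edge, if $x\in F$, we load $y$ only by the weight of the component of $x$ under $\varphi$. The *saving* of an edge is $2\mu$ minus the cost of its operation. Every saving is nonnegative, and the saving is at least $\mu-1$ if $x\in I$.

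A colouring of $G'$ would combine with $\varphi$ to colour $G$. Indeed, only the special edge could be a monochromatic boundary edge, and it would join two trees of total weight at most $k$. So by minimality, some nonempty $S\subseteq V\setminus R$ has potential at most $-2$ in $G'$. This gives

$$\rho(R\cup S)\le\rho(R)-2-(\text{total saving of the edges between }R\text{ and }S).\tag{1}$$

Now suppose that $0\le j\le k$ and that every nonempty subset of $R$ has potential greater than $a(j)-2$. Then, for any choice of special edge $xy$, we can choose $\varphi$ so that

$$\text{the saving of }xy\text{ is at least }\min\{\mu-1,\ a(j+1)-2\}.\tag{2}$$

To see this, load $x$ by $j$ and colour $G[R]$ by minimality. If $x\in F$, then its component has original weight at most $k-j$, and $2\mu-a(k-j)=a(j+1)-2$ by (A2).

**Lemma 5.** Every proper set $R$ has $\rho(R)>\mu-1$.

*Proof.* Choose a proper $R$ of minimum potential, and suppose $\rho(R)\le\mu-1$. Since $a(0)-2<\rho(R)\le a(k)-2$, there is a $j$ with
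$$a(j)-2<\rho(R)\le a(j+1)-2.$$
By (2), we can make the special edge save at least $\rho(R)$. By (1), $\rho(R\cup S)<\rho(R)$, so $R\cup S=V$. The special edge is therefore counted in (1). Hence $\rho(V)\le-2$, a contradiction. ∎

In particular, after operations of total cost at most $\mu+1$, a proper set still has potential greater than $-2$.

### 2.3 Structure of the counterexample

**Lemma 6.** Every vertex is free and is one of the following:

- a 2-vertex of weight at most $m+1$;
- a 3-vertex of weight 1;
- a 4-vertex of weight 1, which is possible only if $k=3$.

In particular, $p(v)=3\mu+1-2w(v)$ for all $v$.

*Proof.* Let $v$ be free. Delete $v$ and fix its neighbours. The result has no colouring, since otherwise we could add $v$ to $I$. So some nonempty $S\subseteq V-v$ has $\rho(S)\le-2+j(\mu+1)$, where $j$ counts the free neighbours of $v$ in $S$. Lemma 5 gives $j\ge2$. Let $j'$ count the fixed neighbours of $v$ in $S$. Since $p(v)\le3\mu-1$,
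$$\rho(S+v)\le-2+p(v)-j(\mu-1)-2\mu j'\le\mu-1.$$
Thus $S+v=V$. As $\rho(V)>-2$, we get $p(v)>j(\mu-1)+2\mu j'$. This forces $j'=0$. So all neighbours of $v$ are free, $d(v)=j\ge2$, and
$$a(w(v)-1)<2-(d(v)-3)(\mu-1).$$
The listed possibilities follow from $a(1)=2$, $a(m+1)\ge\mu+1$ and the lower bounds on $\mu$.

By connectivity, it remains to exclude the case that all vertices are fixed. In that case
$$\rho(V)=2\mu(|V|-|E|)-\sum_v a(w(v)).$$
If $G$ has a cycle, this is at most $-2$. Otherwise $G$ is an uncolourable tree, so its weight is at least $k+1$. Then (A3) gives $\rho(V)\le2\mu-a(k+1)=-2$. ∎

Call a 2-vertex *heavy* if it has weight $m+1$, and *light* otherwise.

**Lemma 7.** (a) Two adjacent 2-vertices have total weight at least $k+1$. Hence light vertices are pairwise nonadjacent, and for odd $k$ they have no neighbours of degree 2.

(b) Every light vertex has weight exactly $m$.

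*Proof.* (a) Suppose $v,v'$ are adjacent 2-vertices with $w(v)+w(v')\le k$. We may assume $w(v)\le m$. Let $x$ and $y$ be their respective other neighbours, possibly equal. Delete $v,v'$ and load $x$ by $w(v)$. This costs at most $k\le\mu+1$, so the result has a colouring.

If $y\in F$, put $v'\in I$ and $v\in F$. If $y\in I$, put $v'\in F$ and give $v$ the colour opposite to that of $x$. Either way we have coloured $G$.

(b) Suppose a 2-vertex $v$ has weight $w\le m-1$, so that $2w\le\mu-1$. Delete $v$ and load both its neighbours by $w$. A set containing only one of them loses at most $\mu+1$. A set $S$ containing both loses at most $4w$, and
$$\rho(S)=\rho(S+v)+\mu-1+2w>-2+4w.$$
So the result has a colouring. Put $v\in I$ if both neighbours are in $F$, and $v\in F$ otherwise. This colours $G$. ∎

**Lemma 8.** $G$ is not a cycle.

*Proof.* An even cycle can be coloured alternately. So can the rest of an odd cycle, once two adjacent vertices of total weight at most $k$ are put in $F$. So suppose $G$ is an odd cycle of length $n\ge g$ in which every adjacent pair has weight at least $k+1$.

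Then $2\sum w(v)\ge n(k+1)$, and by parity the inequality is strict when $k$ is even. Thus $2\sum w(v)\ge n(k+1)+2-s$. It follows that
$$\rho(V)=n(\mu+1)-2\sum w(v)\le-n\delta-2+s\le-2,$$
a contradiction. ∎

For even $k$ we need a larger gap.

**Lemma 9.** If $k$ is even, then $G$ has no bridge, and every proper set $R$ has $\rho(R)>\mu+1$.

*Proof.* Here $m\ge2$ and $\mu>3$. Let $R$ be proper, and choose a special edge $xy$. By Lemma 5 we may apply (2) with $j=m$. This gives a colouring $\varphi$ for which $xy$ saves at least $\mu-1$, so it costs at most $\mu+1$.

If $xy$ were the only boundary edge, then $G'$ would be colourable by Lemma 5 and minimality. So there is another boundary edge $x'y'$. In particular, $G$ has no bridge.

Suppose that $\rho(R)\le\mu+1$.

*Case 1: $x'\in I$ or $w(y')\ge2$.* Treat $x'y'$ first. It saves at least $\mu-1$ if $x'\in I$, and it saves $a(w(y')-1)$ otherwise. So it saves at least 2. By (1), $\rho(R\cup S)\le\mu-1$, whence $R\cup S=V$. Counting both savings gives
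$$\rho(V)\le(\mu+1)-2-(\mu-1)-2=-2,$$
a contradiction.

*Case 2: $x'\in F$ and $w(y')=1$.* By Lemmas 6 and 7, $y'$ is a 3-vertex. Put $R^+=R+y'$. If $y'$ had at least two neighbours in $R$, then $\rho(R^+)\le0$. This would force $R^+=V$, and then $\rho(V)\le-2\mu$. So $x'$ is the only neighbour of $y'$ in $R$. Hence $y'\ne y$ and $\rho(R^+)=\rho(R)+\mu-1$.

Extend $\varphi$ by putting $y'\in I$. Apply the extension procedure to $R^+$, with the same special edge, and let $S$ be the set obtained. Each of the two boundary edges at $y'$ saves at least $\mu-1$.

If $S$ contains no neighbour of $y'$, then
$$\rho(R\cup S)=\rho(R^+\cup S)-(\mu-1)\le\rho(R)-2\le\mu-1.$$
This contradicts Lemma 5, as $y'\notin R\cup S$. Otherwise (1) gives $\rho(R^+\cup S)\le\rho(R)-2\le\mu-1$, so $R^+\cup S=V$. Counting all three savings gives
$$\rho(V)\le\rho(R^+)-2-3(\mu-1)\le1-\mu<-2,$$
again a contradiction. ∎

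**Lemma 10.** Every 3-vertex has at most one light neighbour.

*Proof.* Suppose a 3-vertex $x$ has light neighbours $v_1,v_2$ and third neighbour $q$. Let $y_i$ be the other neighbour of $v_i$, and put $X=\{x,v_1,v_2\}$. The vertices $q,y_1,y_2$ lie outside $X$, though they need not be distinct. Delete $X$.

*Odd $k$.* Load $y_1$ by $m$, and then load $y_2$ by $m$. A set affected by only one operation loses at most $2m\le\mu+1$. A set $S$ containing $y_1$ and $y_2$ loses at most $4m$.

If $q\notin S$, then $S\cup X$ is proper, and
$$\rho(S)-4m=\rho(S\cup X)-(\mu+1)>-2.$$
If $q\in S$, then
$$\rho(S)-4m=\rho(S\cup X)+\mu-1>-2.$$

So the smaller graph has a colouring. If $q\in F$, put $x\in I$ and $v_1,v_2\in F$. If $q\in I$, put $x\in F$ and colour each $v_i$ opposite to $y_i$. The component of $x$ then has weight at most $1+2m=k$. Either way we have coloured $G$.

*Even $k$.* Fix $y_1$, and load $q$ by $m+1$. Each operation costs at most $\mu+3$. By Lemma 9, a set affected by only one operation keeps potential greater than $-2$. A set $S$ containing $y_1$ and $q$ loses at most $\mu+k+3$. Since $S+x+v_1$ is proper,
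$$\rho(S)=\rho(S+x+v_1)+k>\mu+k+1.$$

So the smaller graph has a colouring. Put $v_1\in I$ and $x\in F$, and colour $v_2$ opposite to $y_2$. The new vertices of $F$ form a tree of weight at most $m+1$, whose only possible neighbour in $F$ is $q$. This colours $G$. ∎

### 2.4 Colouring the counterexample

Give each vertex $v$ the charge $p(v)-\mu d(v)$. The charges sum to $\rho(V)>-2$, and they are as follows.

| light | heavy | 3-vertex | 4-vertex ($k=3$) |
|---|---|---|---|
| $s-\delta$ | $s-2-\delta$ | $-1$ | $-4+\delta$ |

Each light vertex sends $(s-\delta)/2$ to each neighbour and ends with charge 0.

**Even $k$.** Heavy vertices end with negative charge. By Lemma 10, 3-vertices end with charge less than $-1/2$. So there are at most three 3-vertices. Their number is even, and it is positive by Lemma 8. Thus there are exactly two, say $x$ and $y$. Since $G$ has no bridge, it consists of three internally disjoint $x$–$y$ paths.

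Two of these paths form an even cycle. Colour this cycle alternately, with $y\in F$. Colour the inner vertices of the third path alternately, starting from $x$. Only the last edge of that path can be monochromatic. If it is, it forms a component of $G[F]$ of weight at most $m+2\le k$. So $G$ has a colouring, a contradiction.

**Odd $k$.** Let $H$ be $G$ with its light vertices deleted. By Lemmas 7 and 10, the final charges are:

- $-\delta$ for a heavy vertex, which has degree 2 in $H$;
- $-\delta/2$ for a 3-vertex of degree 2 in $H$;
- $-1$ for a 3-vertex of degree 3 in $H$;
- $-\delta-d(1-\delta/2)$ for a 4-vertex of degree $d$ in $H$.

All of these are negative, and their sum exceeds $-2$. So no 4-vertex has degree at least 2 in $H$. Vertices of odd degree in $H$ have charge at most $-1$ and are even in number, so there are none.

Thus $H$ consists of disjoint cycles and isolated 4-vertices. An odd cycle of $H$ has total charge at most $-g\delta/2=-1$, so $H$ has at most one odd cycle.

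We will colour $H$, and then put a light vertex in $I$ exactly when both its neighbours are in $F$. A light vertex in $F$ then has at most one neighbour in $F$. If $H$ has no odd cycle, colour its cycles alternately and put all 4-vertices in $I$. Every component of $G[F]$ is then a tree of weight at most $m+1$, a contradiction.

So let $C$ be the odd cycle of $H$. As $G$ is connected and is not a cycle, $C$ contains a 3-vertex $u$. Let $v$ be the light neighbour of $u$, and let $y\ne u$ be the other neighbour of $v$.

Put $u\in F$, and colour the path $C-u$ and the even cycles alternately. Do this in two ways, $\varphi_1$ and $\varphi_2$, which are opposite at every cycle vertex except $u$. In each of them, $u$ has exactly one neighbour on $C$ in $F$.

The four *partners* of a 4-vertex are the other neighbours of its four light neighbours, counted with multiplicity. Extend each $\varphi_i$ as follows. Start with all 4-vertices in $F$. While some 4-vertex in $F$ has at least three partners in $I$, move it to $I$.

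No vertex ends in $I$ under both $\varphi_1$ and $\varphi_2$. Such a vertex would be a 4-vertex, so consider the first one moved in the process for $\varphi_1$. Three of its partners were already in $I$ under $\varphi_1$, and three end in $I$ under $\varphi_2$. Some partner has both properties. That partner is not on a cycle of $H$, so it is a 4-vertex that was moved earlier, a contradiction.

Choose $i$ such that $y\in F$ under $\varphi_i$, and colour the light vertices by the rule above. Then $v\in I$, and all components of $G[F]$ are trees. Their weights are bounded as follows.

- The component of $u$ has weight at most $1+(m+1)\le k$.
- A component containing a 4-vertex has at most two light vertices, so its weight is at most $3=k$.
- Every other component has weight at most $m+1$.

So $G$ has a colouring. This contradiction proves Theorem 4 and Theorem 1(a). ∎

## 3. Proof of Theorem 1(b)

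Here $k\ge2$, and $m$ and $\mu$ are defined as before.

A *leg* from $u$ to an *anchor* $z$ is a path $ubcz$ whose inner vertices $b,c$ are new. It is *active* in a partition if $c\in I$, in which case $b\in F$. A *wheel* is an odd cycle $u_0u_1\cdots$ together with legs starting at its vertices. The weight $w_i$ of $u_i$ is one plus the number of legs at $u_i$. Since $I$ is independent and the cycle is odd, we have:

**(W)** Some edge $u_iu_{i+1}$ of the cycle has both ends in $F$. If all legs are active, the component of $G[F]$ containing this edge has at least $w_i+w_{i+1}$ non-anchor vertices of the wheel.

**Blocks.** A *block* is a wheel on a $g$-cycle, with distinct anchors and with weights
$$w_0=m,\qquad w_i=m+1\ \ (i\text{ odd}),\qquad w_i=k-m\ \ (i\ge2\text{ even}).$$
Its *root* is $u_0$. If it has $r$ legs, then it has $g+2r=gk-s$ non-anchor vertices and $g+3r$ edges.

Cycle edges avoiding the root have weight sum $k+1$. The two cycle edges at the root have weight sum $k$ or $k+1$. Suppose all legs are active in an $(\mathcal I,\mathcal O_k)$-partition. By (W), the root is then in $F$, and all its neighbours outside the block are in $I$.

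**Gadgets.** Let $T_1$ be a block. Let $T_{i+1}$ be a block whose anchors are the roots of $r$ disjoint copies of $T_i$. Its root is the root of the new block. Fix $t>2/\eta$. A *gadget* consists of two copies of $T_t$ whose roots are joined by a *top edge*. Its *terminals* are the $n=2r^t$ anchors of the bottom blocks.

In every $(\mathcal I,\mathcal O_k)$-partition, some terminal has its gadget neighbour in $F$. Otherwise all legs are active, by induction from the bottom. Then the top edge joins two sets of $k$ vertices into one component of $G[F]$.

**The graph.** Erdős and Hajnal [5] proved that, for each uniformity, there are uniform hypergraphs of arbitrarily large girth and chromatic number. Take a $2n$-uniform hypergraph $\mathcal H$ of girth at least $g$ and chromatic number greater than $4nk$.

For each vertex $x$ of $\mathcal H$, take an edge $x^1x^2$. Split each hyperedge into halves $A_1,A_2$. For $i=1,2$, attach a new gadget with terminal set $\{x^i:x\in A_i\}$. Call the resulting graph $G$.

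**Girth.** Cycles within a gadget have length $g$. Contract each edge $x^1x^2$, and contract the non-terminal part of each gadget. The result is the incidence graph of $\mathcal H$ with each hyperedge node split in two, so it has girth at least $2g$. Every other cycle of $G$ maps to a nontrivial closed trail in this graph. Hence $G$ has girth $g$.

**There is no partition.** Suppose $G$ has an $(\mathcal I,\mathcal O_k)$-partition. Label each vertex $x$ of $\mathcal H$ with an $i$ such that $x^i\in F$. If a hyperedge has all its labels equal to $i$, then some terminal $x^i$ of its $i$th gadget has a neighbour in $F$ in that gadget. Assign the hyperedge to $x$. Each vertex receives at most $k-1$ hyperedges.

So every nonempty set $Y$ of equally labelled vertices contains at most $(k-1)|Y|$ hyperedges, and some vertex of $Y$ lies in at most $2n(k-1)$ of them. Greedy colouring uses at most $2nk$ colours on each label class. Thus $\chi(\mathcal H)\le4nk$, a contradiction.

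**Density.** Put $\varepsilon=1/\mu\le3/5$ and $f=f_g(k)=3-\varepsilon$. Let $J$ be a subgraph of maximum average degree. We may assume that this average exceeds 2, so $J$ has minimum degree at least 2. Hence $J$ contains each leg entirely or avoids its inner vertices.

Give each edge of $J$ the value 2 and each vertex of $J$ the value $-f$. The *excess* of a block is the total value of its edges and non-anchor vertices in $J$. A leg contributes $6-2f=2\varepsilon$, and a complete block has excess
$$2(g+3r)-f(g+2r)=0.$$
So a block whose whole cycle lies in $J$ has excess at most 0.

Otherwise $J$ meets the cycle in paths. A path with $j\le g$ vertices carries at most $(j(k-1)+1)/2$ legs. Together with its legs, it contributes at most
$$2(j-1)-fj+\varepsilon\bigl(j(k-1)+1\bigr)=-2+j(\varepsilon k-1)+\varepsilon\le-2+(s+1)\varepsilon<0.$$
Thus every block has excess at most 0. If $J$ meets the cycle of a block but contains none of its legs, the excess is at most $\max\{-2,-g(1-\varepsilon)\}<-1$.

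It follows that a gadget, without its terminals, has total value at most 2. Suppose the value is positive. Then $J$ contains the top edge. From each end of that edge, descend along legs of $J$ for as long as possible. If both descents stopped at a block with no leg in $J$, the value would be negative. So $J$ has at least $t$ non-terminal vertices in this gadget.

Each pair $x^1,x^2$, with its edge, has value at most 0. Therefore
$$2|E(J)|-f|V(J)|\le\frac2t|V(J)|,$$
and $\operatorname{mad}(G)\le f+2/t<f+\eta$. ∎

## 4. Proof of Theorem 2

### 4.1 Girth 10

We repeatedly add new vertices inside a face bounded by a cycle $C$. An *inner path* has both ends on $C$, and all its edges and inner vertices are new. Its two ends may coincide.

**Lemma 11.** Suppose the old graph has girth at least 10, and so does the graph induced by the new vertices. Suppose every inner path has length at least $\max\{d,10-d\}$, where $d$ is the distance along $C$ between its ends. Then the new graph has girth at least 10, and distances between old vertices are unchanged.

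*Proof.* No inner path is a shortcut, so distances are unchanged. Inner paths have length at least 5, so a cycle containing two of them has length at least 10.

Now consider a cycle made of one inner path $P$ and an old path $Q$. If $Q$ is a shortest arc of $C$, possibly trivial, then $|P|+|Q|\ge(10-d)+d$. Otherwise $Q$ and a shortest arc together contain an old cycle. Then $|Q|\ge10-d$, while $|P|\ge d$. ∎

**Lemma 12.** There is a plane graph $N$ of girth 10, with vertices $z,z'$ at distance 5 on its outer face, such that in every $(\mathcal I,\mathcal O_2)$-partition of $N$, one of $z,z'$ has a neighbour in $F$.

*Proof.* We build $N$ in stages. Throughout, we consider a hypothetical partition of the final graph in which all neighbours of $z$ and $z'$ lie in $I$.

Call a vertex *blocked* at a given stage if all neighbours added to it at later stages must lie in $I$. Thus $z$ and $z'$ are blocked, and so are both ends of any existing edge of $N[F]$. A new leg with a blocked anchor is active.

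A *fork* is a new vertex $x$ with legs to two blocked vertices. Such an $x$ has two neighbours in $F$, so $x\in I$.

We maintain a current face with some blocked vertices marked on its boundary. Its *type* is the cyclic sequence of arc lengths between consecutive marked vertices. Unmarking a vertex merges two consecutive entries into their sum. We use two moves.

**Move P replaces $(5)$ by $(2,1,2)$.** Join the two ends of the arc by a new path of length 5. Its first and last inner vertices lie in $I$. So its two middle vertices lie in $F$ and are blocked. The new path replaces the arc on the current face.

**Move W replaces $(4,4)$ by $(4,1,4)$.** Let $z_1,z_2,z_3$ be the three marked vertices. Add an 11-cycle $u_0u_1\cdots u_{10}$ with the following attachments, in this cyclic order:

- a leg from $u_1$ to $z_1$;
- a path of length 2 from $u_3$ to a fork anchored at $z_1,z_2$;
- a leg from $u_5$ to $z_2$;
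- a path of length 2 from $u_7$ to a fork anchored at $z_2,z_3$;
- a leg from $u_9$ to $z_3$.

The order of the attachments allows this to be drawn inside the face. Each of $u_1,u_3,u_5,u_7,u_9$ has a neighbour in $F$ off the 11-cycle. Some edge of the 11-cycle lies in $N[F]$, and it must avoid these five vertices. So it is $u_0u_{10}$, and $u_0,u_{10}$ are blocked. On the new current face, the arc from $z_1$ to $z_3$ is replaced by the leg at $u_1$, the path $u_1u_0u_{10}u_9$ and the leg at $u_9$.

Start with a 10-cycle formed by two $z$–$z'$ paths of length 5. As in Move P, its inner face has type $(2,1,2,2,1,2)$. Perform the following moves. Each row starts with the previous type, after rotating and merging.

| Type before | Move | Type after |
|---|---|---|
| $(2,\ 1+2+2,\ 1,\ 2)$ | P | $(2,2,1,2,1,2)$ |
| $(2+2,\ 1+2+1,\ 2)$ | W | $(4,1,4,2)$ |
| $(4+1,\ 4,\ 2)$ | P | $(2,1,2,4,2)$ |
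| $(4,\ 2+2,\ 1,\ 2)$ | W | $(4,1,4,1,2)$ |
| $(4,\ 1,\ 4+1,\ 2)$ | P | $(4,1,2,1,2,2)$ |
| $(2+2,\ 4,\ 1,\ 2,\ 1)$ | W | $(4,1,4,1,2,1)$ |
| $(4,\ 1,\ 4+1,\ 2,\ 1)$ | P | $(4,1,2,1,2,2,1)$ |
| $(4,\ 1+2+1,\ 2+2,\ 1)$ | W | $(4,1,4,4,1)$ |

The last type merges cyclically to $(1+4,\ 1+4,\ 4)=(5,5,4)$. Add a fork $x$ anchored at the two ends of the arc of length 4. Join $x$ to the third marked vertex by a path of length 2. Both $x$ and the middle vertex of this path must lie in $I$, which is a contradiction. Let $N$ be the final graph.

It remains to check the hypothesis of Lemma 11 at each step. Let $\ell\ge10$ be the length of the current face.

- In Move P, the inner path has length 5, and $d=5$.
- In Move W, we have $\ell\le13$, so $d\le6$. The two legs of a fork form an inner path of length 6, with $d=4$. The inner path made of the legs at $u_1$ and $u_9$ and the path $u_1u_0u_{10}u_9$ has length 9, with $d=\ell-8\ge2$. Every other inner path has length at least $3+4+3=10$ if it meets no fork, and at least $5+2+3=10$ if it meets one.
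- In the last step, the three inner paths have lengths $6,5,5$, with $d=4,5,5$ respectively.

So $N$ has girth 10, and $z,z'$ remain at distance 5. ∎

*Proof of Theorem 2(a).* Let $N^*$ consist of three copies of $N$ sharing only $z$ and $z'$. In an $(\mathcal I,\mathcal O_2)$-partition of $N^*$, one of $z,z'$ has two neighbours in $F$, and so lies in $I$.

Take an edge $uv$ and a new vertex $x$. Join $x$ to each of $u$ and $v$ by a copy of $N^*$. One of $u,v$ lies in $F$, so $x\in I$ in every partition. Now take two copies of this graph and join the two copies of $x$ by an edge. The result is planar and has no $(\mathcal I,\mathcal O_2)$-partition.

A cycle not contained in one copy of $N$ passes between the two terminals in each of at least two copies. So it has length at least 10. ∎

### 4.2 Girth 7

We use two wheels on 7-cycles. The table gives the anchors of their legs.

| | $u_0$ | $u_1$ | $u_2$ | $u_3$ | $u_4$ | $u_5$ | $u_6$ |
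|---|---|---|---|---|---|---|---|
| $W_3$ | $z_1$ | $z_1,z_2$ | $z_2$ | $z_2,z_3$ | $z_3$ | $z_3,z_1$ | $z_1$ |
| $W_4$ | $y_1$ | $y_1,y_2$ | $y_2$ | $y_2,y_3$ | $y_3$ | $y_3,y_4$ | $y_4,y_1$ |

The legs to each anchor are cyclically consecutive, so each wheel has a plane drawing with its anchors on the outer face. A path through a wheel between two anchors has length at least 6, and a cycle through a single anchor has length at least 7. Hence attaching either wheel at distinct vertices of a graph preserves girth at least 7.

In $W_3$, let $b_6$ and $b_0$ be the neighbours of $u_6$ and $u_0$ on their legs. These two legs and the edge $u_6u_0$ bound a face. Inside this face, attach a copy of $W_4$ with anchors $b_6,u_6,u_0,b_0$. Call the result $T$, with terminals $z_1,z_2,z_3$.

In every $(\mathcal I,\mathcal O_4)$-partition of $T$, some terminal has a neighbour in $F$. Suppose not. Then all legs of $W_3$ are active. Its weights are $2,3,2,3,2,3,2$, so by (W) the path $b_6u_6u_0b_0$ is a component of $T[F]$. This makes all legs of $W_4$ active. Its weights are $2,3,2,3,2,3,3$, so (W) gives a component of order at least 5, a contradiction.

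A *strip from $z$ to $z'$* starts with four internally disjoint paths $zp_iq_ir_iz'$, $1\le i\le4$, drawn in this order. For $i=1,2,3$, attach three copies of $T$ in the face between paths $i$ and $i+1$, with terminal sets
$$\{p_i,q_i,p_{i+1}\},\qquad\{q_i,p_{i+1},q_{i+1}\},\qquad\{q_i,q_{i+1},z'\}.$$
These triples triangulate the pentagon $p_iq_iz'q_{i+1}p_{i+1}$, so the strip is planar. It has girth 7, and $z,z'$ lie at distance 4 on its outer face.

If $z\in I$, then $z'$ has a neighbour in $F$ in the strip. Otherwise all $p_i$ and $q_i$ lie in $F$, and the nine copies of $T$ supply nine further vertices of $F$ adjacent to them. One of the four edges $p_iq_i$ receives at least three of these, which gives a component of order at least 5.

Let $Q$ consist of four strips from $z$ to $z'$ and four strips from $z'$ to $z$, all sharing only $z$ and $z'$. A vertex of $F$ has at most three neighbours in $F$. So $z$ and $z'$ lie in the same part of every $(\mathcal I,\mathcal O_4)$-partition of $Q$.

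Finally, take a path on five vertices, and join a new vertex to each of the five by a copy of $Q$. This graph is planar and has girth 7. In an $(\mathcal I,\mathcal O_4)$-partition, all five vertices of the path would lie in the same part, which is impossible. This proves Theorem 2(b). ∎

## References

1. O. V. Borodin, A. O. Ivanova, M. Montassier, P. Ochem, A. Raspaud. Vertex decompositions of sparse graphs into an edgeless subgraph and a subgraph of maximum degree at most $k$. *J. Graph Theory* 65 (2010).
2. O. V. Borodin, A. V. Kostochka. Vertex decompositions of sparse graphs into an independent vertex set and a subgraph of maximum degree at most 1. *Siberian Math. J.* 52 (2011).
3. I. Choi, F. Dross, P. Ochem. Partitioning sparse graphs into an independent set and a graph with bounded size components. *Discrete Math.* 343 (2020); arXiv:1905.02123.
4. D. W. Cranston, M. P. Yancey. Vertex partitions into an independent set and a forest with each component small. *SIAM J. Discrete Math.* 35 (2021); arXiv:2006.11445.
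5. P. Erdős, A. Hajnal. On chromatic number of graphs and set-systems. *Acta Math. Acad. Sci. Hungar.* 17 (1966).
6. L. Esperet, M. Montassier, P. Ochem, A. Pinlou. A complexity dichotomy for the coloring of sparse graphs. *J. Graph Theory* 73 (2013).
7. A. Grzesik, L. Kopfová, G. Kucheriya, B. Li, M. Prorok. Proof of the mad conjecture and its coloring applications. arXiv:2610.04645.
8. J. Kim, A. Kostochka, X. Zhu. Improper coloring of sparse graphs with a given girth, I: (0,1)-colorings of triangle-free graphs. *European J. Combin.* 42 (2014).
9. M. Montassier, P. Ochem. Near-colorings: non-colorable graphs and NP-completeness. *Electron. J. Combin.* 22 (2015), P1.57; arXiv:1306.0752.
10. W. Nadara, M. Smulewicz. Decreasing the maximum average degree by deleting an independent set or a $d$-degenerate subgraph. arXiv:1909.10701.
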